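\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{define}[thm]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\Re{{\rm Re}\,}

\title{The sharp uniqueness threshold for stochastic mSQG equations\\ with Kraichnan noise and $L^p$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mSQG equation with velocity $\nabla^\perp(-\Delta)^{-\beta/2}\theta$, $0<\beta\le2$, driven by Kraichnan transport noise of regularity $\alpha\in(0,1)$. For data in $L^1\cap L^p$ we prove strong well-posedness in the whole range $\alpha+1/p\le\beta/2$, with small data at the endpoint $p=\infty$, $\alpha=\beta/2$. We then show that this range is optimal for the forced equation. If $\alpha+1/p>\beta/2$, pathwise uniqueness and uniqueness in law fail for a force in $L^1_t(L^1\cap L^p)$ adapted to the noise. The force can be taken deterministic if $p<2/\beta$ and $\beta\ne1$.
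\end{abstract}

\section{Introduction}

This paper concerns the uniqueness problem for the stochastic modified Surface Quasi-Geostrophic (mSQG) equation on $[0,T]\times\R^2$:
\begin{equation}\label{SmSQG}
\left\{\aligned
&\d\theta+u\cdot\nabla\theta\,\d t+\circ\,\d W\cdot\nabla\theta=f\,\d t,\\
&u=K\theta:=\nabla^\perp(-\Delta)^{-\beta/2}\theta .
\endaligned\right.
\end{equation}
Here $\nabla^\perp=(\partial_2,-\partial_1)$ and $\beta\in(0,2]$. The values $\beta=2$ and $\beta=1$ give the Euler and SQG equations. The Kraichnan noise $W=\sum_j\sigma_j(x)B^j_t$ is built from independent Brownian motions $B=(B^j)_j$ and divergence free fields $\sigma_j$ with
\[
\sum_j\sigma_j(x)\otimes\sigma_j(y)=Q(x-y),\qquad
\hat Q(k)=(1+|k|^2)^{-1-\alpha}\Big(I_2-\frac{k\otimes k}{|k|^2}\Big),\qquad\alpha\in(0,1).
\]

\subsection{Motivations}

Without noise, the forced equation has non-unique $L^p$ solutions. This was shown by Vishik \cite{Vis} for $\beta=2$, and by Castro et al.\ \cite{CFMS} for $\beta\in[1,2]$. The recent preprints \cite{Choi,Coi,HQSZ} remove the force for the Euler equation.

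Coghi and Maurelli \cite{CM} discovered that Kraichnan noise restores uniqueness for the Euler equation; see also \cite{JL2}. Jiao and Luo \cite[Theorem 1.4]{JL} proved the corresponding result for mSQG with $L^1\cap L^p$ data when
\[
\frac32<\beta<2,\qquad p>\frac3\beta,\qquad \frac2{p\wedge2}-\frac\beta2<\alpha<\frac\beta2-\frac1{p\wedge2}.
\]
At a small length scale $\ell$, the noise acts at rate $\ell^{2\alpha-2}$, and the nonlinearity acts at rate at most $\ell^{\beta-2-2/p}$. This suggests the condition
\begin{equation}\label{crit}
\alpha+\frac1p\le\frac\beta2 .
\end{equation}
Well-posedness is known in the following parts of this range, written in our convention for $\beta$.
\begin{itemize}
\item Bagnara, Galeati and Maurelli \cite{BGM} treat $\beta\in(1,2)$, $1-\frac\beta2<\alpha<\frac12$ and $2\le p<\infty$.
\item Bagnara and Galeati \cite{BG} treat $\beta\in(1,2]$ and $\alpha\le\beta-1$. They conjecture in \cite[Remark 1.8]{BG} that the latter restriction can be removed.
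\item Galeati, Luongo and Pappalettera \cite{GLP} treat $\beta\in\{1,2\}$ and $2\le p<\infty$, as well as other velocity laws of order zero.
\end{itemize}
Luo and Tang \cite{LT} have results on the torus. According to \cite[Section 1.1]{GLP}, pathwise uniqueness is expected to hold if and only if \eqref{crit} holds, but no counterexample in the supercritical range was available. We address both directions.

\subsection{Main results}

The operator $K$ has the odd kernel $K(x)=-c_\beta x^\perp|x|^{\beta-4}$, with $c_\beta>0$ and a principal value if $\beta\le1$. We use the classical symmetrized form of the nonlinearity (cf.\ \cite{Sch}):
\[
\cN_\phi(\xi,\zeta)=\frac12\iint K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\,\xi(x)\zeta(y)\,\d x\d y .
\]
For regular functions it equals $\frac12\<\xi K\zeta+\zeta K\xi,\nabla\phi\>$. The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
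|\cN_\phi(\xi,\zeta)|\lesssim\|D^2\phi\|_{\infty}\|\xi\|_{p_0}\|\zeta\|_{p_0},\qquad p_0:=\frac4{2+\beta}.
\end{equation}
A \emph{force} is a progressively measurable process $f$ with paths in $L^1(0,T;L^1)$. Filtrations satisfy the usual conditions. Since $Q(0)=\frac\pi{2\alpha}I_2$, the It\^o form of \eqref{SmSQG} leads to the following notion.

\begin{define}
Let $p\in(p_0,\infty]$ and $\theta_0\in L^1\cap L^p$. A weak solution in $L^1\cap L^p$ is a progressively measurable process $\theta$ whose paths are a.s.\ bounded in $L^1\cap L^p$ and continuous in the sense of distributions, such that for every $\phi\in C_c^\infty$, a.s.\ for all $t$,
\begin{equation}\label{weak}
\begin{split}
\<\theta_t,\phi\>=\<\theta_0,\phi\>&+\int_0^t\Big(\cN_\phi(\theta_r,\theta_r)+\frac\pi{4\alpha}\<\theta_r,\Delta\phi\>+\<f_r,\phi\>\Big)\d r\\
&+\sum_j\int_0^t\<\theta_r,\sigma_j\cdot\nabla\phi\>\,\d B^j_r .
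\end{split}
\end{equation}
It belongs to $\cX_p$ if in addition $\sup_t\|(|\theta_t|-R)_+\|_p\to0$ a.s.\ as $R\to\infty$.
\end{define}

A solution in $L^1\cap L^p$ belongs to $\cX_r$ for every $r\in(p_0,p)$. A solution with continuous paths in $L^p$ belongs to $\cX_p$.

\begin{thm}\label{unique}
Let $\beta\in(0,2]$, $\alpha\in(0,1)$ and $p\in(p_0,\infty]$ satisfy \eqref{crit}, and let $\theta_0\in L^1\cap L^p$. In (1) and (2), assume $(\alpha,p)\ne(\frac\beta2,\infty)$.
\begin{itemize}
\item[(1)] For every force, pathwise uniqueness holds in $\cX_p$. If \eqref{crit} is strict, it holds among all weak solutions in $L^1\cap L^p$.
\item[(2)] If $f\in L^1(0,T;L^1\cap L^p)$ is deterministic, there is a solution in $\cX_p$ adapted to $B$. It satisfies $\|\theta_t\|_r\le\|\theta_0\|_r+\int_0^T\|f_s\|_r\,\d s$ for $1\le r\le p$.
\item[(3)] If $(\alpha,p)=(\frac\beta2,\infty)$, there is $\eps_0=\eps_0(\beta)>0$ such that pathwise uniqueness holds among solutions with $\sup_t\|\theta_t\|_\infty\le\eps_0$. Assertion (2) holds provided that $\|\theta_0\|_\infty+\int_0^T\|f_s\|_\infty\d s\le\eps_0$.
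\end{itemize}
\end{thm}

For integrable data this confirms the conjecture of \cite{BG}. It also covers $\beta<1$, where $u$ is less regular than $\theta$. The second theorem is the converse.

\begin{thm}\label{nonunique}
Let $\beta\in(0,2]$, $\alpha\in(0,1)$ and $p\in(p_0,\infty]$ satisfy $\alpha+\frac1p>\frac\beta2$. There exist a deterministic $g\in L^1(0,T;L^1\cap L^p)$, smooth for $t>0$, and a continuous process $X$ adapted to $B$, with the following property. For
\[
\theta_0=0,\qquad f(t,x)=g(t,x-X_t),
\]
equation \eqref{SmSQG} has two solutions $\theta^0,\theta^1\in\cX_p\cap L^\infty(\Omega\times[0,T];L^1\cap L^p)$, on the same filtered space and with the same $B$, which a.s.\ differ on every interval $[0,t]$, $t>0$. The laws of $(\theta^0,X)$ and $(\theta^1,X)$ are mutually singular.

If $p<\frac2\beta$ and $\beta\ne1$, one can take $X\equiv0$ and $g$ independent of $\alpha$.
\end{thm}

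\begin{rmk}
Apart from the point $(\alpha,p)=(\frac\beta2,\infty)$, pathwise uniqueness in $\cX_p$ therefore holds for all data and all adapted forces in $L^1_t(L^1\cap L^p)$ if and only if \eqref{crit} holds.

The threshold $p>3/\beta$ of \cite[Remark 1.6]{JL} is replaced by $2/\beta$. If $p>2/\beta$, some Kraichnan noise gives well-posedness in $L^1\cap L^p$. If $p_0<p<2/\beta$ and $\beta\neq1$, a single deterministic force produces non-uniqueness for every Kraichnan noise.
\end{rmk}

\begin{rmk}
The results have the following limits.
\begin{itemize}
\item[(a)] Our counterexamples are forced. For $p\ge2/\beta$ or $\beta=1$, the force is a deterministic profile translated along a random path. We do not decide these cases for deterministic forces.
\item[(b)] Large data at $(\alpha,p)=(\frac\beta2,\infty)$ remain open.
\item[(c)] On the critical line we use the class $\cX_p$, which corresponds to the class $\mathcal U^p$ of \cite{BG}. No such restriction is imposed there for $\beta=2$. The papers \cite{BG,GLP} also allow non-integrable data.
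\end{itemize}
\end{rmk}

The proof of Theorem \ref{unique} follows \cite{CM} in estimating a negative Sobolev norm of the difference of two solutions. We use the Fourier form of the noise term from \cite{GGM}, and the splitting at the critical exponent from \cite{BGM}. As in \cite{BG}, the norm need not be the Hamiltonian. The additional ingredients are coercivity in $\dot H^{-s}$ for all $s<2-\alpha$ and a fully symmetrized estimate of the nonlinearity.

Theorem \ref{nonunique} rests on self-similar instability, as in \cite{JS,Vis}. This mechanism was applied to dissipative equations in \cite{ABC,AC,MS}, and to stochastic Navier--Stokes equations in \cite{BJLZ,HZZ}. Near the threshold the noise is smaller than the nonlinearity only by a tiny power of $t$, and a strong instability would amplify it. We therefore construct a profile whose growth rate is positive but \emph{arbitrarily small}. The idea of absorbing errors by a weak instability is due to Jia and \v Sver\'ak \cite{JS}. Our profile comes from a vortex in a linear strain, whose first moment grows at an explicit rate. The rough noise prevents us from differentiating the perturbation, so we combine an $L^q$ estimate with compactness, in the spirit of \cite{BGS}.

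Section \ref{sec-prelim} collects facts on the noise and the kernel, and Section \ref{sec-exist} treats the regularized model. Theorem \ref{unique} is proved in Section \ref{sec-unique}. The profile is constructed in Section \ref{sec-profile}, and Theorem \ref{nonunique} is proved in Section \ref{sec-nonunique}.

\section{Preliminaries}\label{sec-prelim}

We write $\|\cdot\|_r$ for the $L^r(\R^2)$ norm, $\<x\>=(1+|x|^2)^{1/2}$, $x^\perp=(x_2,-x_1)$ and $k\times l=k\cdot l^\perp$. The Fourier transform is $\hat\xi(k)=\int\e^{-2\pi{\rm i}k\cdot x}\xi(x)\,\d x$. The ball of radius $R$ about the origin is $B_R$. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$.

\subsection{Mollifying the noise}

Regard $\sigma=(\sigma_j)_j$ as a map from $\R^2$ to $\ell^2$. It is bounded and $\alpha$-H\"older, because $|Q(0)-Q(x)|\lesssim|x|^{2\alpha}$ by \cite[Lemma 2.2]{JL}. Let $\sigma^\delta$ be its convolution with a radial mollifier at scale $\delta$. All derivatives of $\sigma^\delta$ are bounded, and
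\begin{equation}\label{sigma}
\|\sigma^\delta(x)-\sigma(x)\|_{\ell^2}\lesssim\delta^\alpha,\qquad\|\nabla\sigma^\delta(x)\|_{\ell^2}\lesssim\delta^{\alpha-1}.
\end{equation}
The covariance of $\sigma^\delta$ is translation invariant and even, so $\sum_j\sigma_j^\delta\cdot\nabla\sigma^\delta_j=0$. At the origin it equals $c_\delta I_2$, with $c_\delta\to\frac\pi{2\alpha}$ as $\delta\to0$.

\subsection{Regularizing the kernel}

For $\delta\ge0$ set $K^\delta(x)=-c_\beta x^\perp(|x|^2+\delta^2)^{(\beta-4)/2}$, and define $\cN^\delta_\phi$ with this kernel. It is odd and divergence free, and $|K^\delta|\le|K|$. For $\phi$ supported in $B_R$, oddness and dominated convergence give
\begin{equation}\label{Ksmooth}
|K\phi(y)|\le C_R\|\phi\|_{C^1}\<y\>^{\beta-3},\qquad\|K^\delta\phi-K\phi\|_\infty\le o(1)\|\phi\|_{C^1}\quad(\delta\to0).
\end{equation}
Call $q$ \emph{admissible} if $q=2$ when $\beta\le1$, and $q\in(p_0,2)$ when $\beta>1$. For such $q$ define
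\[
\cB^\delta_\phi(\xi)=\begin{cases}|\cN^\delta_\phi(\xi,\bar\xi)|,&\beta\le1,\\ \|\xi\|_q^{q-1}\,\|K^\delta\xi\cdot\nabla\phi\|_q,&\beta>1.\end{cases}
\]
We omit the superscript when $\delta=0$. Note that $\cB^\delta_\phi$ is subadditive in $\phi$.

\begin{lem}\label{kernel}
Let $q$ be admissible and let $\phi\in C^2$ be supported in $B_R$. Uniformly in $\delta\ge0$,
\begin{equation}\label{B1}
|\cN^\delta_\phi(\xi,\zeta)|\le C_R\|\phi\|_{C^2}\|\xi\|_q\|\zeta\|_q,\qquad\cB^\delta_\phi(\xi)\le C_R\|\phi\|_{C^2}\|\xi\|_q^q .
\end{equation}
If $\delta_n\to0$ (possibly $\delta_n=0$), and $\xi_n\rightharpoonup\xi$, $\zeta_n\rightharpoonup\zeta$ in $L^q$, then $\cN_\phi^{\delta_n}(\xi_n,\zeta_n)\to\cN_\phi(\xi,\zeta)$ and
\begin{equation}\label{B2}
\limsup_n\cB_\phi^{\delta_n}(\xi_n)\le C_\phi\|\xi\|_q\limsup_n\|\xi_n\|_q^{q-1}.
\end{equation}
\end{lem}

\begin{proof}
On $\{|x-y|\le r\}$, the kernel of $\cN_\phi^\delta$ is bounded by $C\|\phi\|_{C^2}|x-y|^{\beta-2}$. Since $q>p_0$, the function $|z|^{\beta-2}{\bf1}_{|z|\le r}$ lies in $L^{q'/2}$, with norm tending to zero with $r$. By Young's inequality, this part of the form is bounded, and uniformly small for small $r$.

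On $\{|x-y|>r\}$, the kernel vanishes unless $x\in B_R$ or $y\in B_R$, and it is bounded by $C\|\phi\|_{C^2}|x-y|^{\beta-3}$. Since $(3-\beta)q'>2$, it is bounded in $L^{q'}(\R^4)$ and converges there as $\delta\to0$. Also $\xi_n\otimes\zeta_n\rightharpoonup\xi\otimes\zeta$ in $L^q(\R^4)$. This proves the assertions on $\cN$, and those on $\cB$ for $\beta\le1$.

Let $\beta>1$. Then $\|K{\bf1}_{|z|\le r}\|_1\to0$ as $r\to0$. The functions $(K^{\delta_n}{\bf1}_{|z|>r})*\xi_n$ are uniformly bounded and converge pointwise. Hence $K^\delta:L^q\to L^q(B_R)$ is uniformly bounded, and $K^{\delta_n}\xi_n\to K\xi$ strongly in $L^q(B_R)$. The remaining assertions follow.
\end{proof}

\section{The regularized model and weak existence}\label{sec-exist}

\subsection{Regularized model}

Let $X$ be a continuous adapted process and $f(t,x)=g(t,x-X_t)$, where $g$ is deterministic, smooth and compactly supported on $[t_0,T]\times\R^2$. Let $\theta_{t_0}\in C_c^\infty$ be a deterministic function translated by $X_{t_0}$. For $\delta>0$ consider
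\begin{equation}\label{reg}
\begin{split}
&\d Y_t^x=K^\delta\theta_t(Y_t^x)\,\d t+\sum_j\sigma_j^\delta(Y_t^x)\,\d B^j_t,\qquad Y^x_{t_0}=x,\\
&\theta_t(Y_t^x)=\theta_{t_0}(x)+\int_{t_0}^tf(r,Y_r^x)\,\d r .
\end{split}
\end{equation}
This Vlasov-type system has smooth coefficients and is solved by the usual iteration (cf.\ \cite[Appendix C]{CM}). Indeed, an adapted divergence free drift $b$ with bounded derivatives generates a flow of volume preserving diffeomorphisms \cite{Kun}, and the second line then defines $\theta^b$. The derivatives of $K^\delta\theta^b$ are bounded independently of $b$. The map $b\mapsto K^\delta\theta^b$ is a contraction for the norm $\sup_t\e^{-\Lambda t}(\E\|b_t\|_\infty^2)^{1/2}$ when $\Lambda$ is large.

The solution is smooth and compactly supported in space. By It\^o's formula, it satisfies \eqref{weak} on $[t_0,T]$ with $\cN^\delta$, $\sigma^\delta$, $c_\delta/2$ in place of $\cN$, $\sigma$, $\frac\pi{4\alpha}$. Volume preservation gives
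\begin{equation}\label{Lr}
\|\theta_t\|_r\le\|\theta_{t_0}\|_r+\int_{t_0}^t\|g_s\|_r\,\d s,\qquad1\le r\le\infty .
\end{equation}

\subsection{Passage to the limit}

\begin{prop}\label{compact}
Let $q$ be admissible, and let $\delta_n\to0$ and $t_n\to0$. Let $\theta^n$ solve \eqref{reg} on $[t_n,T]$ with $\delta=\delta_n$ and force $g_n(t,x-X_t)$. Set $\theta^n_t=\theta^n_{t_n}$ for $t\le t_n$. Assume that
\[
\theta^n_{t_n}\to\theta_0\ \text{ in }L^\infty(\Omega;L^1\cap L^q),\qquad g_n{\bf1}_{[t_n,T]}\to g\ \text{ in }L^1(0,T;L^1\cap L^q).
\]
Then the laws of $(\theta^n,X,B)$ are tight, with $\theta^n$ viewed in $C([0,T];L^q_{\rm weak})$. Every limit is the law of a weak solution with datum $\theta_0$ and force $g(t,x-X_t)$. The same holds for a pair of such sequences with common $(X,B)$.

Deterministic asymptotic bounds on $\|(|\theta^n_t|-R)_+\|_r$, for $R\ge0$ and $1\le r\le\infty$, pass to the limit.
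\end{prop}

\begin{proof}
By \eqref{Lr}, the $\theta^n$ take values in a fixed closed ball of $L^q$, which is compact and metrizable in the weak topology. Fix $\phi\in C_c^\infty$. In the equation for $\<\theta^n,\phi\>$, the force terms are equicontinuous. By \eqref{B1} and the Burkholder--Davis--Gundy inequality, the increments of the other terms have fourth moments $O(|t-s|^2)$. Kolmogorov's criterion gives tightness.

Pass to an a.s.\ convergent Skorohod representation. The nonlinear term converges by Lemma \ref{kernel}. By \eqref{sigma}, and since $\sum_{j>M}|\sigma_j|^2\to0$ locally uniformly as $M\to\infty$, the integrands $\<\theta^n_t,\sigma^{\delta_n}\cdot\nabla\phi\>$ converge boundedly in $\ell^2$. Convergence of the integrands in $L^2(0,T;\ell^2)$ and of the Brownian motions implies convergence of the stochastic integrals in probability \cite[Lemma 2.1]{DGT}. The other terms converge directly. Independence of Brownian increments from the past passes to the limit, so $B$ is a Brownian motion for the filtration generated by all the limit processes.

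Finally, $\xi\mapsto\|(|\xi|-R)_+\|_r$ is convex and lower semicontinuous on $L^q$, hence weakly lower semicontinuous.
\end{proof}

\section{Pathwise uniqueness}\label{sec-unique}

For $s>0$ put $h(k)=|k|^{-2s}$ and $h_n(k)=h(k)\chi(k/n)(1-\chi(nk))$. Then $|D^ih_n(k)|\le C_i|k|^{-2s-i}$, uniformly in $n$.

\subsection{Coercivity of the noise}

Define a symmetric kernel and the associated operator by
\[
J(k,l)=k\cdot\hat Q(k-l)k=\frac{(k\times l)^2}{|k-l|^2\<k-l\>^{2+2\alpha}},\qquad
\cA w(k)=\int J(k,l)\big(w(l)-w(k)\big)\,\d l .
\]

\begin{lem}\label{coercive}
Let $0<s<2-\alpha$. There are $c,C>0$ such that, for $k\ne0$,
\[
|\cA h_n|\le C|k|^{2-2\alpha}h,\qquad\cA h_n\to\cA h,\qquad\cA h\le\big(C-c|k|^{2-2\alpha}\big)h .
\]
\end{lem}

\begin{proof}
Write $k=\rho e$ with $|e|=1$, and $l=\rho z$. For $w=h$ or $w=h_n$,
\[
\cA w(k)=\rho^{2-2\alpha}\int\frac{(e\times z)^2\,\big[w(\rho z)-w(k)-{\bf1}_{|z-e|<1/2}\,\rho\nabla w(k)\cdot(z-e)\big]}{|z-e|^2(\rho^{-2}+|z-e|^2)^{1+\alpha}}\,\d z .
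\]
The inserted term integrates to zero by oddness in $z-e$. Since $|e\times z|\le|z|\wedge|z-e|$, the integrand is bounded by $C\rho^{-2s}$ times a fixed integrable function. This function behaves like $|z-e|^{-2\alpha}$ near $e$, like $1+|z|^{2-2s}$ near $0$, and like $|z|^{-2-2\alpha}$ at infinity. This proves the first two assertions, and $|\cA h|\le C\rho^{2-2\alpha}h$. It also shows that
\[
\lim_{\rho\to\infty}\frac{\cA h(k)}{\rho^{2-2\alpha}h(k)}=I:={\rm p.v.}\int\frac{(e\times z)^2}{|z-e|^{4+2\alpha}}\big(|z|^{-2s}-1\big)\,\d z .
\]
In the principal value we may excise $\{|z-e|^2<r^2|z|\}$ instead of the disc of radius $r$ about $e$. The two sets differ by a region of area $O(r^3)$, on which the integrand is $O(r^{-1-2\alpha})$. The new set is invariant under $z\mapsto z/|z|^2$. Applying this inversion on $\{|z|>1\}$ gives
\[
I=\int_{|z|<1}\frac{(e\times z)^2}{|z-e|^{4+2\alpha}}\big(|z|^{-2s}-1\big)\big(1-|z|^{2s+2\alpha-4}\big)\,\d z<0 .
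\]
The last assertion follows by treating large and bounded $\rho$ separately.
\end{proof}

\subsection{Estimating the nonlinearity}

\begin{lem}\label{trilinear}
Let $r\in(p_0,\infty]$, $b=(\frac2r-1)_+$ and $\mu=2-\beta+\frac2r$. Assume that $\mu>0$ and
\begin{equation}\label{srange}
1-\frac\mu2+b<s<\beta+\frac\mu2-b .
\end{equation}
Then, uniformly in $n$, for real $\psi\in L^1\cap L^r$ and $\xi\in L^1\cap L^{p_0}$,
\[
|\cN_{h_n(D)\xi}(\psi,\xi)|\le C\|\psi\|_r\|\xi\|^2_{\dot H^{\mu/2-s}} .
\]
\end{lem}

\begin{proof}
By \eqref{HLS} and approximation with $\chi(D/R)$, we may assume that $\hat\psi$ and $\hat\xi$ have compact support. Let $k_1+k_2+k_3=0$, $G_i=|k_i|^{-\beta}$ and $H_i=h_n(k_i)$. The form $\cN_\phi(\psi,\xi)$ has symbol a constant multiple of $(k_1\times k_2)(G_1-G_2)$. After symmetrizing in $k_2$ and $k_3$, the quantity to be estimated is a constant multiple of
\[
\iint M\,\hat\psi(k_1)\hat\xi(k_2)\hat\xi(k_3)\,\d k_1\d k_2,\qquad M=(k_1\times k_2)\big[(G_1-G_2)H_3-(G_1-G_3)H_2\big].
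\]
Decompose the three functions into Littlewood--Paley pieces, with $|k_i|\sim N_i\in2^{\mathbb Z}$. The two largest $N_i$ are comparable.

In each case below, take as independent variables the smallest frequency and one of the others. The stated bound on $M$ persists under differentiation, each derivative gaining the inverse size of its variable. The smoothly localized symbol therefore has a kernel whose $L^1$ norm obeys the same bound, and H\"older's inequality applies. Put $y_N=N^{\mu/2-s}\|\xi_N\|_2$.

\emph{Case 1: $N_1\lesssim N_2\sim N_3$.} The bracket in $M$ equals $G_1(H_3-H_2)+G_3H_2-G_2H_3$. As $G$ and $h_n$ are even, the mean value theorem for $N_1\ll N_2$, and a direct bound for $N_1\sim N_2$, give $|M|\lesssim N_1^{2-\beta}N_2^{-2s}$. Bernstein's inequality gives $\|\psi_{N_1}\|_\infty\lesssim N_1^{2/r}\|\psi\|_r$. The piece is thus bounded by
\[
C\|\psi\|_r\,(N_1/N_2)^\mu\,y_{N_2}y_{N_3}.
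\]

\emph{Case 2: $L=N_3\ll N=N_2\sim N_1$}, or the same with the indices $2$ and $3$ exchanged. Now $|k_1\times k_2|=|k_1\times k_3|\lesssim LN$ and $|G_1-G_2|\lesssim LN^{-1-\beta}$. Hence
\[
|M|\lesssim L^{2-2s}N^{-\beta}+L^{1-\beta}N^{1-2s}.
\]
Use H\"older exponents $(r,2,\frac{2r}{r-2})$ if $r\ge2$, and $(2,2,\infty)$ if $r<2$. By Bernstein's inequality, the product of the three norms is at most $CL^{2/r}(N/L)^b\|\psi\|_r\|\xi_N\|_2\|\xi_L\|_2$. The piece is thus bounded by
\[
C\|\psi\|_r\Big[(L/N)^{\beta+\mu/2-b-s}+(L/N)^{s+\mu/2-1-b}\Big]y_Ly_N .
\]
All three exponents are positive. Summing with Schur's test completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

\emph{Assertion (1).} It suffices to treat the finite critical exponent $p=(\frac\beta2-\alpha)^{-1}$, which exceeds $2/\beta\ge p_0$. With $b=(\frac2p-1)_+$, choose $s$ such that
\begin{equation}\label{schoice}
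\max\{\alpha,1-\alpha\}+b<s<\min\{2-\alpha,\ 1+\beta-\alpha-b\}.
\end{equation}
If $p\ge2$, we can take $s=1$. If $p<2$, then $\alpha<\frac12$, $b<1$ and $1+\beta-\alpha-b=2+\alpha$, so the interval is again nonempty. Lemma \ref{trilinear} applies with $r=p$, for which $\mu=2-2\alpha$. It also applies with some $\tilde p$ slightly larger than $p$, for which $\mu=\tilde\mu\in(0,2-2\alpha)$.

Let $\theta^1,\theta^2\in\cX_p$ have the same datum, force and noise. Put $\xi=\theta^1-\theta^2$ and $\psi=\theta^1+\theta^2$. For a small $\eps>0$, fixed below, let
\[
\tau=T\wedge\inf\big\{t:\ \|\theta^1_t\|_{L^1\cap L^p}+\|\theta^2_t\|_{L^1\cap L^p}>R\ \text{ or }\ \|(|\psi_t|-R)_+\|_p>\eps\big\}.
\]
Almost surely, $\tau=T$ for all large $R$.

Since the solutions are integrable, a cutoff argument allows the test function $e_k(x)=\e^{-2\pi{\rm i}k\cdot x}$ in \eqref{weak}. We have
\[
\sum_j|k\cdot\widehat{\sigma_j\xi}(k)|^2=\int J(k,l)|\hat\xi(l)|^2\,\d l,\qquad\int J(k,l)\,\d l=\frac\pi{2\alpha}|k|^2 .
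\]
It\^o's formula therefore yields
\begin{equation}\label{mode}
\E|\hat\xi_{t\wedge\tau}(k)|^2=\E\int_0^{t\wedge\tau}\Big(4\pi^2\cA\big(|\hat\xi_r|^2\big)(k)+2\Re\big[\,\overline{\hat\xi_r(k)}\,\cN_{e_k}(\psi_r,\xi_r)\big]\Big)\d r .
\end{equation}
By \eqref{HLS}, the right-hand side is at most $C_R|k|^2$. As $s<2$, this controls the low frequencies in $\dot H^{-s}$. For the high frequencies, use $\hat\xi\in L^{(p\wedge2)'}$ and $s>1-\alpha+b$. We obtain
\begin{equation}\label{finite}
\E\int_0^\tau\big(\|\xi_r\|^2_{\dot H^{-s}}+\|\xi_r\|^2_{\dot H^{1-\alpha-s}}\big)\,\d r<\infty .
\end{equation}
Integrating \eqref{mode} against $h_n$ and using the symmetry of $J$, we get
\[
\E\int h_n|\hat\xi_{t\wedge\tau}|^2\,\d k=\E\int_0^{t\wedge\tau}\Big(4\pi^2\int(\cA h_n)|\hat\xi_r|^2\,\d k+2\cN_{h_n(D)\xi_r}(\psi_r,\xi_r)\Big)\d r .
\]
Truncate $\psi_r$ at height $R$. For $r<\tau$, this splits $\psi_r$ into a part of $L^p$ norm at most $\eps$ and a part of $L^{\tilde p}$ norm at most $C_R$. Apply Lemma \ref{trilinear} to each part. Then let $n\to\infty$, using Lemma \ref{coercive}, \eqref{finite} and Fatou's lemma:
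\[
\E\|\xi_{t\wedge\tau}\|^2_{\dot H^{-s}}\le\E\int_0^{t\wedge\tau}\Big((C\eps-c)\|\xi_r\|^2_{\dot H^{1-\alpha-s}}+C_R\|\xi_r\|^2_{\dot H^{\tilde\mu/2-s}}+C\|\xi_r\|^2_{\dot H^{-s}}\Big)\d r .
\]
Here $c$ and $C$ do not depend on $\eps$ or $R$. Fix $\eps=c/(2C)$, and absorb the middle term by means of $C_R|k|^{\tilde\mu}\le\frac c2|k|^{2-2\alpha}+C_R'$. Gr\"onwall's lemma gives $\xi_{t\wedge\tau}=0$ a.s.\ for each $t$. Letting $R\to\infty$ and using continuity of the paths proves (1).

\emph{Uniqueness in (3).} Take $s=1$. Lemma \ref{trilinear} applies with $r=\infty$ and $\mu=2-\beta=2-2\alpha>0$. The same argument works without splitting $\psi$, since $\|\psi\|_\infty\le2\eps_0$.

\emph{Existence.} As $p>2/\beta$, there is an admissible $q\le p$. Approximate $\theta_0$ and $f$ by cutoff and mollification, and apply Proposition \ref{compact} with $X=0$ and $t_n=0$. The $L^r$ bounds follow from \eqref{Lr}.

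If $p<\infty$ and $\eps>0$, split $(\theta_0,f)$ into a part of norm at most $\eps$ in $L^p\times L^1_tL^p$ and a part of finite norm $R$ in $L^\infty\times L^1_tL^\infty$. The approximations inherit this splitting, so \eqref{reg} gives $\|(|\theta^n_t|-R)_+\|_p\le\eps$. Hence every limit lies in $\cX_p$.

By pathwise uniqueness, every joint limit law of two subsequences is carried by the diagonal. By \cite[Lemma 1.1]{GK}, this implies that $\theta^n$ converges in probability on the original space. The limit is a solution adapted to $B$. \qed

\section{A weakly unstable profile}\label{sec-profile}

This section is deterministic. Fix an admissible $q$ and a number $a>-2$ with
\[
\kappa:=\frac2q-a>0 .
\]
Let $m\in C_c^\infty$ be real. Let $v$ be a smooth divergence free field whose derivatives of every positive order are bounded. On the complex space $L^q$ consider
\[
\cL_{v,m}\xi=a\xi+(y-v)\cdot\nabla\xi-K\xi\cdot\nabla m,\qquad\cL_m:=\cL_{Km,m}.
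\]
The operator $\cL_m$ is the linearization of the mSQG equation at $m$ in similarity variables. The formal adjoint of $\cL_{v,m}$ is
\[
\cL_{v,m}^*\phi=(a-2)\phi-(y-v)\cdot\nabla\phi+\sum_iK_i(\phi\,\partial_im).
\]
By \eqref{Ksmooth}, it maps $C_c^\infty$ into $L^{q'}$.

\subsection{The linearized equation}

\begin{lem}\label{semigroup}
The equation $\partial_\tau\xi=\cL_{v,m}\xi$ defines a $C_0$-semigroup $S(\tau)$ on $L^q$. For each datum, $S(\tau)\xi_0$ is the unique weakly continuous distributional solution in $L^q$. In integrated form,
\begin{equation}\label{linenergy}
\frac\d{\d\tau}\|\xi\|_q^q\le-q\kappa\|\xi\|_q^q+q\,\cB_m(\xi).
\end{equation}
If $\xi_0\in C_c^\infty$, then $\|S(\tau)\xi_0\|_{W^{i,q}}\le C_i\e^{C_i\tau}$ for every $i$. Moreover, $S(\tau)\xi_0$ is supported in the set reached by the flow of $v-y$ from ${\rm supp}\,\xi_0\cup{\rm supp}\,m$ within time $\tau$.
\end{lem}

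\begin{proof}
Let $P\xi=K\xi\cdot\nabla m$. If $\beta>1$, then $P$ is bounded on each $W^{i,q}$, so $\cL_{v,m}$ is a bounded perturbation of a smooth transport operator.

If $\beta\le1$, then $q=2$ and $P$ has order $1-\beta<1$. Its symmetric part is bounded on $L^2$, since $\Re\<P\xi,\bar\xi\>=\cN_m(\xi,\bar\xi)$. Its commutator with a derivative of order $i$ maps $H^i$ to $L^2$. The equation is thus symmetric hyperbolic, with energy estimates in every $H^i$, and Friedrichs' method gives existence. Uniqueness in $L^2$ follows by mollification and a cutoff at infinity. Indeed, the commutators of a mollifier with $P$ and with $(y-v)\cdot\nabla$ tend strongly to zero, and $y-v$ grows at most linearly.

In both cases, the statement on supports follows along characteristics, because $P\xi$ is supported in ${\rm supp}\,m$. Multiplying the equation by $|\xi|^{q-2}\bar\xi$ gives \eqref{linenergy} for smooth data, and the general case follows by density.
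\end{proof}

Write $r(\cdot)$ for the spectral radius. The growth bound of $S$ is $\omega(v,m)=\log r(S(1))$, and we put $\omega(m)=\omega(Km,m)$. The next lemma is a variant of the spectral stability theorem of Keller and Liverani \cite{KL}. It is proved in Appendix \ref{app}.

\begin{lem}\label{spectral}
Let $S_n,S$ be bounded operators on a reflexive complex Banach space, and let $\rho>0$. Assume that:
\begin{itemize}
\item[(i)] $S_n\to S$ strongly, and $S_nx_n\rightharpoonup Sx$ whenever $x_n\rightharpoonup x$;
\item[(ii)] if $x_n\rightharpoonup0$ and $\|x_n\|\le1$, then $\limsup\|S_nx_n\|\le\rho$ and $\limsup\|Sx_n\|\le\rho$.
\end{itemize}
Then the spectrum of $S$ in $\{|z|>\rho\}$ consists of isolated eigenvalues of finite algebraic multiplicity, and $\max\{r(S_n),\rho\}\to\max\{r(S),\rho\}$.
\end{lem}

\begin{lem}\label{continuity}
Let $(v,m)$ and $(v_n,m+m_n)$ be pairs as above. Assume that $v_n\to v$ locally uniformly, that $m_n\to0$ in $C^\infty_{\rm loc}$, and that
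\[
\|\<y\>^{\beta-3}\nabla m_n\|_q\to0,\qquad\cB_{m_n}(\xi)\le\frac\kappa2\|\xi\|_q^q\quad\text{for all }\xi .
\]
Then $S_n(1)$ and $S(1)$ satisfy the hypotheses of Lemma \ref{spectral} with $\rho=\e^{-\kappa/2}$. In particular,
\[
\max\{\omega(v_n,m+m_n),-\kappa/2\}\to\max\{\omega(v,m),-\kappa/2\}.
\]
\end{lem}

\begin{proof}
Denote the generators by $\cL_n$ and $\cL$. By \eqref{linenergy}, a solution $\xi_n$ of the $n$-th equation satisfies
\begin{equation}\label{LY}
\|\xi_n(\tau)\|_q^q\le\e^{-q\kappa\tau/2}\|\xi_n(0)\|_q^q+q\int_0^\tau\cB_m(\xi_n(s))\,\d s .
\end{equation}
Thus the $S_n(\tau)$ are uniformly bounded for $\tau\le1$. For $\xi_0\in C_c^\infty$, \eqref{Ksmooth} and the hypotheses give $(\cL_n-\cL)S(\tau)\xi_0\to0$ in $L^q$, uniformly for $\tau\le1$. Duhamel's formula yields strong convergence.

Next, $\cL_n^*\phi\to\cL^*\phi$ in $L^{q'}$ for $\phi\in C_c^\infty$. If $\xi_n(0)\rightharpoonup\xi_0$, the paths $\xi_n$ are therefore weakly equicontinuous, and every limit solves the limiting equation. By uniqueness, $\xi_n(\tau)\rightharpoonup S(\tau)\xi_0$. This proves (i).

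If $\xi_0=0$, the integral in \eqref{LY} tends to zero by \eqref{B2}. The same argument applies to $S$ itself, and (ii) follows.
\end{proof}

\subsection{Construction of the profile}

\begin{prop}\label{profile}
For every $\omega\in(0,1]$ there is a real $m\in C_c^\infty$ with $\omega(m)=\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a vortex in a linear strain.} Let $Ay=(6y_1,-6y_2)=\nabla^\perp(6y_1y_2)$. Take a nonzero radial $m_0\ge0$ in $C_c^\infty(B_1)$. Then $Km_0=\nabla^\perp\psi_0$ with $\psi_0$ radial, and for $|y|>1$,
\[
y\cdot\nabla\psi_0(y)=-c_\beta\int\frac{y\cdot(y-z)}{|y-z|^{4-\beta}}\,m_0(z)\,\d z<0 .
\]
After multiplying $m_0$ by a large constant, the function $\Psi=\psi_0+6y_1y_2$ satisfies
\[
y\cdot\nabla\Psi<0\ \text{ for }2\le|y|\le3,\qquad\min_{|y|=2}\Psi>\max_{|y|=3}\Psi .
\]
Put $v=\nabla^\perp\Psi=Km_0+Ay$. Along $\dot y=v-y$, the function $\Psi$ increases while $2\le|y|\le3$. Hence no trajectory starting in $B_1$ leaves $B_3$.

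It follows that the solution $\xi$ of $\partial_\tau\xi=\cL_{v,m_0}\xi$ with datum in $C_c^\infty(B_1)$ stays supported in $\bar B_3$. Integration by parts gives
\[
\frac\d{\d\tau}\int y_1\xi=(a-3+6)\int y_1\xi+\int\big(\xi\,(Km_0)_1+m_0\,(K\xi)_1\big).
\]
The last integral vanishes because $K$ is odd. Since $|\int y_1\xi|\lesssim\|\xi\|_q$ on $\bar B_3$, a datum with nonzero first moment shows that $\omega(v,m_0)\ge a+3>1$.

\emph{Step 2: generating the strain by a scalar.} Let $w=y_1y_2\chi_0(|y|)$, where $\chi_0\in C_c^\infty(1,2)$ is nonzero and of one sign. By parity, $Kw(0)=0$ and $\nabla Kw(0)$ is diagonal. This matrix is trace free. It is nonzero because $\partial_1K_1=c_\beta(4-\beta)y_1y_2|y|^{\beta-6}$. Normalize $\chi_0$ so that $\nabla Kw(0)=A$.

We spread the strain over $M$ dyadic scales, as in the logarithmic example of Bahouri and Chemin \cite{BC}:
\[
m_n(y)=\frac1M\sum_{i=1}^M(2^in)^{2-\beta}\,w\Big(\frac y{2^in}\Big).
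\]
For fixed $M$, scaling shows that $Km_n\to Ay$ locally uniformly as $n\to\infty$. Also, $m_n$ vanishes on $B_n$, and $\|\<y\>^{\beta-3}\nabla m_n\|_q\lesssim n^{2/q-2}\to0$. Since the summands have disjoint supports,
\[
|\nabla m_n(y)|\le CM^{-1}|y|^{1-\beta},\qquad|D^2m_n(y)|\le CM^{-1}|y|^{-\beta}.
\]
Let $I_\lambda$ denote convolution with $|y|^{\lambda-2}$. We use the Stein--Weiss inequality \cite{SW}:
\[
\||y|^{-\lambda}I_\lambda\xi\|_q\le C\|\xi\|_q,\qquad0<\lambda<2/q .
\]
If $\beta>1$, the choice $\lambda=\beta-1$ gives $\cB_{m_n}(\xi)\le CM^{-1}\|\xi\|_q^q$. If $\beta\le1$, we have
\[
|\nabla m_n(x)-\nabla m_n(y)|\le CM^{-1}|x-y|\max\{|x|,|y|\}^{-\beta}.
\]
This follows from the bound on $D^2m_n$ when $|x-y|\le\frac12\max\{|x|,|y|\}$, and from the bound on $\nabla m_n$ otherwise. Consequently, by the dual inequality with $\lambda=\beta/2$,
\[
\cB_{m_n}(\xi)\le\frac CM\iint\frac{|\xi(x)||\xi(y)|\,\d x\d y}{|x|^{\beta/2}|x-y|^{2-\beta}|y|^{\beta/2}}
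=\frac{C'}M\big\|I_{\beta/2}(|y|^{-\beta/2}|\xi|)\big\|_2^2\le\frac{C''}M\|\xi\|_2^2 .
\]
Fix $M$ so large that $\cB_{m_n}(\xi)\le\frac\kappa2\|\xi\|_q^q$. Lemma \ref{continuity}, with $v_n=K(m_0+m_n)$, gives $\omega(m_0+m_n)>1$ for large $n$. Fix such an $n$ and put $m_*=m_0+m_n$.

\emph{Step 3: reducing the growth rate.} By Lemma \ref{continuity} and \eqref{B1}, the function $\mu\mapsto\max\{\omega(\mu m_*),-\kappa/2\}$ is continuous on $[0,1]$. It is negative at $0$ and exceeds $1$ at $1$. The intermediate value theorem concludes the proof.
\end{proof}

An eigenfunction of $\cL_m$ need not be smooth, so we replace it by an approximate mode.

\begin{lem}\label{approxmode}
Suppose that $\omega=\omega(m)>0$. There exist $\omega_1\in(\omega,\frac32\omega]$ and a smooth complex function $\zeta$ on $(-\infty,0]\times\R^2$, supported in a fixed ball in $y$, such that
\[
\lim_{\tau\to-\infty}\e^{-\omega\tau}\|\zeta(\tau)\|_q\in(0,\infty),\qquad\|\zeta(\tau)\|_{C^2}\lesssim\e^{3\omega\tau/4},\qquad\|(\partial_\tau-\cL_m)\zeta(\tau)\|_q\lesssim\e^{\omega_1\tau}.
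\]
\end{lem}

\begin{proof}
Apply Lemmas \ref{spectral} and \ref{continuity} to a constant sequence. They show that the part of the spectrum of $S(1)$ on $\{|z|=\e^\omega\}$ is isolated, with a Riesz projection $\Pi$ of finite rank. This projection commutes with $S(s)$, and there is $c>0$ with $\|S(s)(1-\Pi)\|\lesssim\e^{(\omega-c)s}$.

The range of $\Pi$ contains an eigenvector $\eta$ of $\cL_m$, with eigenvalue $\lambda$ satisfying $\Re\lambda=\omega$. Since $C_c^\infty$ is dense and $\Pi$ has finite rank, $\eta=\Pi\eta_0$ for some $\eta_0\in C_c^\infty$. Put $\eta_s=\e^{-\lambda s}S(s)\eta_0$. As $\Pi(\cL_m-\lambda)\eta_0=0$, we have
\[
\|\eta_s-\eta\|_q+\|\partial_s\eta_s\|_q\lesssim\e^{-cs}.
\]
By Lemma \ref{semigroup}, $\|\eta_s\|_{C^2}\lesssim\e^{Cs}$. The supports stay in a fixed ball, because $Km$ is bounded and so large balls are forward invariant under $Km-y$.

Set $\zeta(\tau)=\e^{\lambda\tau}\eta_{-\vartheta\tau}$, where $\vartheta>0$ satisfies $\vartheta\max\{c,C\}\le\omega/4$. Then
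\[
(\partial_\tau-\cL_m)\zeta=-(1+\vartheta)\,\e^{\lambda\tau}\,\partial_s\eta_s\big|_{s=-\vartheta\tau},
\]
and the assertions hold with $\omega_1=\omega+c\vartheta$.
\end{proof}

\section{Non-uniqueness}\label{sec-nonunique}

We now prove Theorem \ref{nonunique}.

\subsection*{Step 1: The force}

In the general case, choose $a$ with $\beta-2\alpha<a<\min\{\frac2p,\beta\}$, and put $\epsilon=a-\beta+2\alpha$. In the case $p<\frac2\beta$ and $\beta\ne1$, choose instead $a\in(\beta,\frac2p)$, with $a<1$ if $\beta<1$, and put $\epsilon=a-\beta$. In both cases $0<\epsilon<2$, and there is an admissible $q$ with $a<\frac2q$. Set
\[
\gamma=2-\beta+a>0,\qquad\ell=\ell(t)=(\gamma t)^{1/\gamma},\qquad\tau=\log\ell ,
\]
so that $\d t=\ell^\gamma\d\tau$. We may assume $T\ge1/\gamma$.

Let $\omega=\frac\epsilon4\min\{q-1,\frac12\}$. Take $m$ from Proposition \ref{profile}, and $\zeta$, $\omega_1$ from Lemma \ref{approxmode}. Define
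\[
F=-am-y\cdot\nabla m+Km\cdot\nabla m\in C_c^\infty,\qquad g(t,x)=\ell^{-a-\gamma}F(x/\ell).
\]
Then $\int_0^t\|g_s\|_r\,\d s=C_r\ell^{2/r-a}$ whenever $\frac2r>a$. This covers $r=1,q,p$, and some $r>p$ if $p$ is finite.

In the second case let $X=0$; none of the above choices then involves $\alpha$. In the general case let $X$ solve
\[
\d X_t=\sum_j\sigma_j^{\ell(t)}(X_t)\,\d B^j_t,\qquad X_0=0 .
\]
The coefficient is bounded. By \eqref{sigma}, its squared Lipschitz constant is $O(\ell^{2\alpha-2})$, and $\ell^{2\alpha-2}\d t=\e^{\epsilon\tau}\d\tau$ is integrable near $t=0$. So this equation has a unique strong solution.

Fix numbers $\omega<\omega'<\omega_2<\omega_1$ and a constant $M_1$ with $\|S(s)\|\le M_1\e^{\omega's}$, where $S$ is the semigroup of $\cL_m$. With $C_m$ from \eqref{B2}, put $C_1=C_mM_1/(\kappa+\omega')$. Choose $T_0$ such that
\begin{equation}\label{T0}
(1+C_1)\,\e^{\omega'T_0}<\e^{\omega_2T_0},
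\end{equation}
and set $\tau_i=-iT_0$, $t_i=\e^{\gamma\tau_i}/\gamma$ and $d_i=\e^{\omega_2\tau_i}$. Replacing $\zeta$ by ${\rm i}\zeta$ if necessary, we have
\begin{equation}\label{signal}
\limsup_{i\to\infty}\e^{-\omega\tau_i}\|\Re\zeta(\tau_i)\|_q>0 .
\end{equation}
We shall construct one solution close to each of the profiles
\[
\bar\Theta^0=m,\qquad\bar\Theta^1=m+\Re\zeta .
\]
In Steps 2 and 3, $\bar\Theta$ denotes either of them.

\subsection*{Step 2: Estimates for the regularized model}

Let $\theta^n$ solve \eqref{reg} on $[t_n,T]$, with $\delta=\delta_n$ and force $g(t,x-X_t)$. Define $\Theta$ by
\begin{equation}\label{simvar}
\theta^n_t(x)=\ell^{-a}\,\Theta\Big(\tau,\frac{x-X_t}\ell\Big),
\end{equation}
and prescribe the datum by $\Theta(\tau_n)=\bar\Theta(\tau_n)$. By \eqref{Lr},
\begin{equation}\label{apriori}
\|\theta^n_t\|_r\le C_r\,\ell^{2/r-a}\quad\text{for }t\ge t_n\text{ and }\tfrac2r>a .
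\end{equation}
In particular, $\|\Theta(\tau)\|_1\le C$. All constants below are independent of $n$.

Write $\delta'=\delta_n/\ell$, and define the residual
\[
\cR=\partial_\tau\bar\Theta-a\bar\Theta-y\cdot\nabla\bar\Theta+K^{\delta'}\bar\Theta\cdot\nabla\bar\Theta-F .
\]
With $K$ in place of $K^{\delta'}$ and $z=\bar\Theta-m$, this expression equals $(\partial_\tau-\cL_m)z+Kz\cdot\nabla z$. By Lemma \ref{approxmode} and \eqref{Ksmooth}, we can choose $0<\delta_n\le\e^{2\tau_n}$ so small that
\begin{equation}\label{residual}
\|\cR(\tau)\|_q\le C\e^{\omega_1\tau},\qquad\delta'\le\e^\tau,\qquad\tau_n\le\tau\le0 .
\end{equation}

The rescaled trajectories $Z=(Y-X)/\ell$ satisfy
\[
\d Z=\big(K^{\delta'}\Theta(Z)-Z\big)\d\tau+\sum_jv_j(Z)\,\d\tilde B^j,\qquad\d\big[\Theta(\tau,Z)\big]=(a\Theta+F)(Z)\,\d\tau .
\]
Here $\d\tilde B^j=\ell^{-\gamma/2}\d B^j$ are Brownian increments in the time $\tau$, and
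\[
v_j(y)=\ell^{\gamma/2-1}\big(\sigma_j^{\delta_n}(X+\ell y)-\sigma_j^\ell(X)\big).
\]
The last term is absent in the case $X=0$. In both cases, \eqref{sigma} shows that the matrix $\Gamma=\sum_jv_j\otimes v_j$ satisfies
\begin{equation}\label{smallnoise}
|\Gamma(\tau,y)|\le C\e^{\epsilon\tau}(1+|y|^2),\qquad\tau_n\le\tau\le0 .
\end{equation}

Let $V=\Theta-\bar\Theta$, so that $\|V\|_1\le C$. It\^o's formula gives
\begin{equation}\label{alongZ}
\begin{split}
\d\big[V(\tau,Z)\big]={}&\Big(aV-K^{\delta'}V\cdot\nabla\bar\Theta-\cR-\tfrac12\Gamma:D^2\bar\Theta\Big)(Z)\,\d\tau\\
&-\sum_j(v_j\cdot\nabla\bar\Theta)(Z)\,\d\tilde B^j .
\end{split}
\end{equation}
Fix $1\le i\le n$ and write $\tau=\tau_i+s$ with $0\le s\le T_0$. The map $Z_{\tau_i}\mapsto Z_\tau$ has Jacobian $\e^{-2s}$. Put $\nu=\e^{\epsilon\tau_i}$ and $\Phi(x)=(x^2+\nu^2)^{q/2}-\nu^q$. Then
\[
|\Phi'(x)|\le q|x|^{q-1},\qquad0\le\Phi''\le q\nu^{q-2},\qquad0\le|x|^q-\Phi(x)\le\nu^{q-1}|x| ,
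\]
and $\Phi(x)=x^2$ if $q=2$. Apply It\^o's formula to $\Phi(\e^{-as}V(\tau,Z))$ and integrate in $Z_{\tau_i}$. For $0\le s\le T_0$ we obtain
\begin{equation}\label{energy}
\begin{split}
\e^{q\kappa s}\|V(\tau_i+s)\|_q^q\le{}&\|V(\tau_i)\|_q^q+\cE_i'\\
&+q\int_0^s\e^{q\kappa r}\Big(\cB^{\delta'}_{\bar\Theta}(V)+\|\cR\|_q\|V\|_q^{q-1}\Big)(\tau_i+r)\,\d r .
\end{split}
\end{equation}
Here $\cE_i'\ge0$ is the sum of the suprema in $s$ of four errors. We bound them using \eqref{smallnoise}, the bound on $\|V\|_1$, and the fixed compact support of $\bar\Theta$:
\begin{itemize}
\item replacing $\Phi$ by $|\cdot|^q$ costs $C\nu^{q-1}$;
\item the term containing $\Phi''$ is at most $C\nu^{q-2}\nu$;
\item the term containing $\Gamma:D^2\bar\Theta$ is at most $C\nu\int_{{\rm supp}\,\bar\Theta}|V|^{q-1}\le C\nu$;
\item the martingale has quadratic variation at most $C\nu\sup_s\big(\int_{{\rm supp}\,\bar\Theta}|V|^{q-1}\big)^2\le C\nu$.
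\end{itemize}
Thus $\E\cE_i'\le C(\nu^{q-1}+\nu^{1/2})\le C\e^{4\omega\tau_i}$.

Next take $\phi\in C_c^\infty$. Apply It\^o's formula to $\e^{-2s}\Theta(\tau,Z)\phi(Z)$, integrate in $Z_{\tau_i}$, and subtract the equation of $\bar\Theta$. This yields
\begin{equation}\label{weakV}
\begin{split}
\<V(\tau_i+s)-V(\tau_i),\phi\>=\int_{\tau_i}^{\tau_i+s}\Big(&\<V,(a-2)\phi-y\cdot\nabla\phi\>\\
&+\cN^{\delta'}_\phi(2\bar\Theta+V,V)-\<\cR,\phi\>\Big)\d\tau+E_{i,\phi}(s),
\end{split}
\end{equation}
where
\[
E_{i,\phi}(s)=\frac12\int_{\tau_i}^{\tau_i+s}\<\Theta,\Gamma:D^2\phi\>\,\d\tau+\sum_j\int_{\tau_i}^{\tau_i+s}\<\Theta,v_j\cdot\nabla\phi\>\,\d\tilde B^j .
\]
As before, $\E\sup_s|E_{i,\phi}(s)|\le D_\phi\,\nu^{1/2}$ for a constant $D_\phi\geq1$.

Choose a countable dense family $(\phi_l)$ in $C_c^\infty$, and put
\[
\cE_i=\cE_i'+\sum_l2^{-l}D_{\phi_l}^{-1}\sup_s|E_{i,\phi_l}(s)|,\qquad\Omega_i^n=\{\cE_i\le\e^{3\omega\tau_i}\}.
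\]
Markov's inequality gives
\begin{equation}\label{good}
\P(\Omega_i^n)\ge1-C\e^{\omega\tau_i}.
\end{equation}

\subsection*{Step 3: Propagation of smallness}

We claim that there is a deterministic $i_0$ such that, for all $n\ge i\ge i_0$, a.s.\ on $\Omega_i^n$,
\begin{equation}\label{claim}
\|V(\tau_i)\|_q\le d_i\quad\Longrightarrow\quad\|V(\tau_{i-1})\|_q\le d_{i-1}.
\end{equation}
Suppose not. Along a sequence $i\to\infty$, choose $n\ge i$ and a sample point in $\Omega^n_i$ at which \eqref{energy} holds, \eqref{weakV} holds for every $\phi_l$, and \eqref{claim} fails. Set $\xi_i(s)=V(\tau_i+s)/d_i$. Then
\[
\|\xi_i(0)\|_q\le1,\qquad\|\xi_i(T_0)\|_q>\e^{\omega_2T_0}.
\]
Since $q\omega_2<3\omega$ and $\omega_2<\omega_1$, we have $\cE_i=o(d_i^q)$ and $\|\cR\|_q=o(d_i)$. Moreover, $\delta'\to0$ and $\bar\Theta\to m$ in $C^2$, uniformly on $[\tau_i,\tau_{i-1}]$.

By \eqref{energy}, \eqref{B1} and Gr\"onwall's lemma, $\xi_i$ is bounded in $L^\infty(0,T_0;L^q)$. In particular, $V\to0$ in $L^q$. By \eqref{weakV}, each $\<\xi_i,\phi_l\>$ is uniformly Lipschitz up to an error $o(1)$. Along a subsequence, therefore, $\xi_i(s)\rightharpoonup\xi(s)$ for every $s$, with $\xi$ weakly continuous.

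Divide \eqref{weakV} by $d_i$ and use Lemma \ref{kernel}. The limit satisfies
\[
\frac\d{\d s}\<\xi,\phi\>=\<\xi,(a-2)\phi-y\cdot\nabla\phi\>+2\cN_\phi(m,\xi)=\<\xi,\cL_m^*\phi\>
\]
for every $\phi=\phi_l$, and by density for all $\phi\in C_c^\infty$. Hence $\xi(s)=S(s)\xi(0)$, and $\|\xi(s)\|_q\le M_1\e^{\omega's}$.

Let $U=\sup_{s\le T_0}\e^{-\omega's}\limsup_i\|\xi_i(s)\|_q$, which is finite. By \eqref{B1} and \eqref{B2},
\[
\limsup_i\cB^{\delta'}_{\bar\Theta}(\xi_i(s))\le C_mM_1U^{q-1}\e^{q\omega's}.
\]
Divide \eqref{energy} by $d_i^q$ and apply the reverse Fatou lemma. We get $U^q\le1+C_1U^{q-1}$, so $U\le1+C_1$. By \eqref{T0}, this contradicts $\|\xi_i(T_0)\|_q>\e^{\omega_2T_0}$. The claim is proved.

\subsection*{Step 4: Conclusion}

Since $V(\tau_n)=0$, it follows from \eqref{good} and \eqref{claim} that, for $n\ge I\ge i_0$,
\begin{equation}\label{final}
\P\big(\|V(\tau_i)\|_q\le d_i\ \text{ for all }I\le i\le n\big)\ge1-C\e^{\omega\tau_I}.
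\end{equation}
Apply Proposition \ref{compact} jointly to the two sequences associated with $\bar\Theta^0$ and $\bar\Theta^1$. By \eqref{apriori}, their data tend to zero in $L^1\cap L^q$. We obtain solutions $\theta^0,\theta^1$ on a common space, with zero datum, the same $B$, and the same force $g(t,x-X_t)$.

The law of $(X,B)$ is unchanged, so $X$ is the same adapted functional of $B$. The bounds \eqref{apriori} persist. Hence both solutions belong to $\cX_p\cap L^\infty(\Omega\times[0,T];L^1\cap L^p)$.

Define $\Theta^0,\Theta^1$ from $\theta^0,\theta^1$ as in \eqref{simvar}. For each $i$, the condition $\|V(\tau_i)\|_q\le d_i$ is a closed condition on the pair $(\theta,X)$, by weak lower semicontinuity of the norm. By the portmanteau theorem, the limits satisfy \eqref{final} on every finite range $I\le i\le I'$. Let $I'\to\infty$ and then $I\to\infty$. Almost surely, for all large $i$,
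\[
\|\Theta^0(\tau_i)-m\|_q\le\e^{\omega_2\tau_i},\qquad\|\Theta^1(\tau_i)-m-\Re\zeta(\tau_i)\|_q\le\e^{\omega_2\tau_i}.
\]
Since $\omega_2>\omega$, \eqref{signal} shows that the measurable functional
\[
(\theta,X)\mapsto\limsup_{i\to\infty}\e^{-\omega\tau_i}\|\Theta(\tau_i)-m\|_q
\]
vanishes a.s.\ at $(\theta^0,X)$ and is a.s.\ positive at $(\theta^1,X)$. The two laws are therefore mutually singular, and the solutions a.s.\ differ at arbitrarily small times. \qed

\appendix
\section{Proof of Lemma \ref{spectral}}\label{app}

Hypotheses (i) and (ii) pass to subsequences, since the missing terms can be filled in with the weak limit.

Let $|z|>\rho$, and let $x_n$ be bounded with $(z-S)x_n\to0$. Along a subsequence $x_n\rightharpoonup x$, and $(z-S)x=0$. By (ii),
\[
|z|\limsup\|x_n-x\|\le\rho\limsup\|x_n-x\|,
\]
so $x_n\to x$. Thus $z-S$ has finite dimensional kernel and closed range. It is semi-Fredholm throughout the connected set $\{|z|>\rho\}$, and invertible for large $|z|$. The spectrum in this set therefore consists of isolated eigenvalues of finite algebraic multiplicity \cite[Chapter IV, \S5]{Kato}.

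Next let $\Sigma\subset\{|z|>\rho\}$ be compact and contain no eigenvalue of $S$. We claim that there is $c>0$ such that, for all large $n$,
\begin{equation}\label{below}
\|(z-S_n)x\|\ge c\|x\|\qquad\text{for all }z\in\Sigma\text{ and all }x .
\end{equation}
Otherwise, along a subsequence, $(z_n-S_n)x_n\to0$ with $\|x_n\|=1$, $z_n\to z\in\Sigma$ and $x_n\rightharpoonup x$. By (i), $(z-S)x=0$, so $x=0$. Then (ii) gives $|z|\le\rho$, a contradiction.

For the upper bound, let $r'>\max\{r(S),\rho\}$ and take $\Sigma=\{r'\le|z|\le r'+\sup_n\|S_n\|\}$. Spectral points of maximal modulus are approximate eigenvalues. Hence \eqref{below} gives $r(S_n)<r'$ for large $n$.

For the lower bound, suppose that $r(S_n)\le r'$ along a subsequence, where $\rho<r'<r(S)$. Choose an eigenpair $(z_0,x_0)$ of $S$ with $|z_0|=r(S)$. Choose a closed disc about $z_0$, contained in $\{|z|>r'\}$, whose boundary $\Sigma$ contains no eigenvalue. The resolvent of $S_n$ is holomorphic on this disc. By \eqref{below} and the maximum principle, its norm at $z_0$ is at most $1/c$. Thus $c\|x_0\|\le\|(z_0-S_n)x_0\|\to0$, a contradiction. \qed

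\end{document}
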